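\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CT}{\mathbb C^\times}
\newcommand{\dd}{\mathrm d}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\TV}{\mathbf{2Vect}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Gr}{K_0^+}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Bimod}{Bimod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
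\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\pr}{pr}

\title[Recovering the anomaly from fusion rules]{Recovering the 't Hooft anomaly from the fusion rules of a fusion 2-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
For every finite group $G$ and four-cocycle $\pi$, we construct a fusion 2-category Morita equivalent to $\TV_G^\pi$ whose multiplication table of simple objects determines $G$ and determines $[\pi]$ up to Galois conjugation. More precisely, if this table also occurs in the Morita class of $\TV_{G'}^{\pi'}$, then some isomorphism $G\cong G'$ identifies $[\pi']$ with a Galois conjugate of $[\pi]$. Hence two group-theoretical Morita classes contain the same fusion tables if and only if they are Galois conjugate. No information about 1-morphisms or 2-morphisms is used. We also show that the tables obtained by gauging subgroups of $G$ do not suffice.
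\end{abstract}
\maketitle

\section{Introduction}
Fix a finite group $G$ and a 4-cocycle $\pi\in Z^4(G,\CT)$. A fusion 2-category is Morita equivalent to $\TV_G^\pi$ when it has the form $\Bimod_{\TV_G^\pi}(A)$ for a separable algebra $A$ \cite{Morita}. We call such a Morita class \emph{group-theoretical}, since it contains the group-theoretical fusion 2-categories $\C(G,H,\pi,\psi)$ of \cite{DY}. The \emph{fusion table} of a fusion 2-category lists the multiplicities of the simple objects in each product of two simple objects. The table of $\TV_G^\pi$ is the multiplication table of $G$ and does not depend on $\pi$. We ask how much of $[\pi]$ can be recovered from the other tables in its Morita class.

Physically, $[\pi]$ is the 't Hooft anomaly of a $G$-symmetry in $2+1$ dimensions. The members of the Morita class are the symmetries obtained by stacking with a topological theory that admits a gapped boundary and then gauging. They also describe the surface defects on gapped boundaries of the $(3+1)$-dimensional Dijkgraaf--Witten theory of $(G,\pi)$. The anomaly is a collection of phases attached to junctions of surfaces, whereas a fusion table only counts surfaces. A table is unchanged when an automorphism of $\mathbb C$ is applied to all phases, so at best it can determine $[\pi]$ up to Galois conjugation.

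D\'ecoppet and Yu show that the Morita class of $\TV_G^\pi$ determines the pair $(G,[\pi])$ \cite[Prop.~3.4.1]{DY}, and all fusion 2-categories are classified in \cite{Class}. These results use the full categorical structure. Lin, Wang and Zheng compute the table of every $\C(G,H,\pi,\psi)$ \cite[Thm.~3.1]{LWZ}. Their tables detect some features of $\pi$, such as the subgroups on which certain transgressions vanish and the extension class of the group of invertible objects. They also lose information, as the 36 categories with $G=C_2^3$ have only nine tables. Related Grothendieck rings are studied by Nikshych \cite{Nik} and by Chinburg and Nikshych \cite{CN}. When $G=1$, our formula \eqref{eq:sandwich} is the description of the maximal stratum by a Gram matrix given in \cite{CN}. These papers compute tables from categorical data. We are not aware of an earlier result that recovers an arbitrary anomaly from tables.

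Theorem~\ref{thm:main} shows that Galois conjugation is the only ambiguity, and that one table suffices. Every group-theoretical Morita class contains a fusion 2-category whose table occurs in no other group-theoretical Morita class, apart from the Galois conjugates. This 2-category is $\Bimod_{\TV_G^\pi}(\Vect_H^\psi)$ for a finite group $H$ that surjects onto $G$, as in the symmetry extensions of \cite{WWW,Tachikawa}. We make no assumption on the algebra defining a competing 2-category. The proof first extracts from the table the ranks of the functor categories between module categories. These ranks certify that certain module categories have no nontrivial autoequivalences, and an anomaly must vanish on the stabilizer of such a module category. We arrange the stabilizers so that these conditions leave only the powers of $[\pi]$. The absence of certain simple objects from the table then excludes the powers of smaller order.

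In Section~\ref{sec:applications} we deduce that the set of tables is a complete invariant of a group-theoretical Morita class up to Galois conjugation. For $C_2^3$ the tables of \cite{LWZ} already separate the seven classes. For $C_p^4$ with $p$ large, the tables of the categories $\C(G,H,\pi,\psi)$ do not separate the Galois orbits. The two appendices construct the finite groups used in the proof.

\section{Simple objects and the rank matrix}\label{sec:rank}

We work over $\mathbb C$ with normalized cochains, and we abbreviate $H^n(G;\CT)$ to $H^n(G)$. Write $\Irr(\M)$ for the set of equivalence classes of simple objects in a finite semisimple 2-category $\M$. For a fusion 2-category $\C$, let $\Gr(\C)$ be the semiring of equivalence classes of objects. Its additively indecomposable elements are the simple classes. An isomorphism of these semirings is therefore the same as an isomorphism of fusion tables. Duality reverses products, so $\C$ and its monoidal opposite have isomorphic tables.

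The \emph{rank matrix} of $\M$ is
\[
 r(M,N)=\#\{\text{simple objects of }\Hom_\M(M,N)\},\qquad M,N\in\Irr(\M).
\]
Taking adjoints shows that it is symmetric. We call $\M$ \emph{connected} if all its entries are positive. In that case any simple $M$ can be taken as the \emph{regular object}. This means that we identify $\M$ with the 2-category of left module categories over the fusion category $\D=\End(M)^{\mathrm{mop}}$, with $M$ corresponding to $\D$ \cite{DR}. The monoidal 2-category $\E=\End(\M)$ then becomes the 2-category of $\D$-bimodule categories.

An action of $\TV_G^\pi$ on $\M$ is a linear monoidal 2-functor $\TV_G^\pi\to\E$. Since $\pi$ is scalar, conjugation gives an untwisted action $T\mapsto{}^gT$ of $G$ on $\E$. A module 2-endofunctor of $\M$ is an equivariant object for this action, so the dual 2-category is $\E^G$. By the Morita theorem of \cite{Morita}, every fusion 2-category in the Morita class of $\TV_G^\pi$ is the monoidal opposite of such a dual. Simplicity of the unit means that $G$ permutes the connected components of $\M$ transitively. We assume this from now on, and we write $\Res:\E^G\to\E$ for the forgetful monoidal 2-functor.

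\begin{lemma}\label{lem:clifford}
The simple objects of $\E^G$ are the induced objects $\Ind_L^GT$, where $L\le G$ and $T$ is a simple object of $\E$ with an $L$-equivariant structure. Writing $\Ind=\Ind_1^G$, we have
\begin{equation}\label{eq:projection}
\begin{gathered}
 \Res\Ind_L^GT=\sum_{g\in G/L}{}^gT,\\
 X\cdot\Ind T=\Ind(\Res X\cdot T),\qquad
 \Ind T\cdot X=\Ind(T\cdot\Res X).
\end{gathered}
\end{equation}
For simple $T$ and $T'$, we have $\Ind T\simeq\Ind T'$ if and only if $T'\simeq{}^gT$ for some $g$.
\end{lemma}

\begin{proof}
The simple summands of $\Res X$ correspond to the primitive idempotents of the commutative semisimple algebra $\End(\mathrm{id}_{\Res X})$. Its $G$-invariants form $\End(\mathrm{id}_X)$. Thus $X$ is simple exactly when $G$ permutes these idempotents transitively. In that case $X$ is induced from one summand and the stabilizer of its idempotent. The first formula is the definition of induction, and the other two follow from the equivalences ${}^g\Res X\simeq\Res X$. Conjugate objects have equivalent inductions, and the converse follows by applying $\Res$.
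\end{proof}

For $X\in\E^G$ and $M\in\M$, write $XM$ for the value of $\Res X$ on $M$, and write $X^*M$ for the value of its left adjoint. For simple $M,N\in\M$, the 2-functor $\Hom(N,-)\boxtimes M$ is a simple object of $\E$. As a bimodule category it is $M\boxtimes N^{\mathrm{op}}$, so it determines both $M$ and $N$. Denote its induction by $[M,N]$, and extend this notation additively. By Lemma~\ref{lem:clifford}, the objects $[M,N]$ are simple, their only coincidences are $[M,N]=[gM,gN]$, and
\begin{gather}
 X[M,N]=[XM,N],\qquad [M,N]X=[M,X^*N],\label{eq:action}\\
 [M,N][M',N']=\sum_{g\in G}r(N,gM')\,[M,gN'].\label{eq:sandwich}
\end{gather}

In the next statement, primes refer to a second action, of $\TV_{G'}^{\pi'}$ on $\M'$.

\begin{proposition}\label{prop:remember}
Suppose that $\M$ is connected, that $r$ takes the value $1$, and that some $M_0\in\Irr(\M)$ has trivial stabilizer in $G$. Let $f:\Gr(\E^G)\to\Gr(\E'^{G'})$ be an isomorphism. Then $\M'$ is connected and $|G'|=|G|$. Moreover, there are bijections $\lambda,\nu:\Irr(\M)\to\Irr(\M')$ such that $\lambda$ maps $G$-orbits onto $G'$-orbits and
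\begin{equation}\label{eq:intertwine}
 r'(\nu N,\lambda M)=r(N,M),\qquad
 \lambda(XM)=f(X)\,\lambda M,\qquad
 \nu(X^*N)=f(X)^*\,\nu N .
\end{equation}
\end{proposition}

\begin{proof}
Call a set of simple classes a left ideal if it contains all summands of the left multiples of its members. Define right and two-sided ideals in the same way. The following facts hold for any $\M$, by \eqref{eq:action} and \eqref{eq:sandwich}. The classes $[M,N]$ form a two-sided ideal $J$. It is the smallest nonempty one, because $[M,N]X[M',N']$ contains $[M,N']$ whenever $N$ is a summand of $XM'$. The left ideal generated by $[M,N]$ consists of all $[M'',N]$, and the right ideal consists of all $[M,N'']$. Hence $f$ maps $J$ onto $J'$ and respects these one-sided ideals.

Since $\M$ is connected, \eqref{eq:sandwich} shows that for $X,Y\in J$ the product $XY$ contains every class lying both in the right ideal of $X$ and in the left ideal of $Y$. The same must hold in $J'$. Thus $[M,M]^2$ contains $[M,gM]$ for all $M\in\Irr(\M')$ and $g\in G'$. By \eqref{eq:sandwich}, the objects $M$ and $gM$ lie in the same component. So $\M'$ is connected.

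Write $f[M_0,M_0]=[A,B]$. Choose $N$ and $M$ with $r(N,M)=1$, and write $f[M_0,N]=[A,N']$ and $f[M,M_0]=[M',B]$. The multiplicity of $[M_0,M_0]$ in $[M_0,N][M,M_0]$ is $r(N,M)$. Therefore
\[
 1=\sum_{g\in G':\ [A,gB]=[A,B]}r'(N',gM').
\]
Every term is positive, and the index set contains the stabilizers of both $A$ and $B$. These stabilizers are therefore trivial. We can now define bijections by $f[M,M_0]=[\lambda M,B]$ and $f[M_0,N]=[A,\nu N]$. The same multiplicity calculation gives the first identity in \eqref{eq:intertwine}, and \eqref{eq:action} gives the other two. Two objects $M,M''$ lie in one orbit exactly when $[M,M_0]$ and $[M'',M_0]$ generate the same right ideal. So $\lambda$ maps orbits onto orbits. It maps the free orbit of $M_0$ onto the free orbit of $A$, which gives $|G'|=|G|$.
\end{proof}

\section{Recovering the anomaly from one table}\label{sec:main}

\subsection{The fusion 2-category}\label{sec:construction}
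We use module 2-categories with the following purely numerical property.

\begin{definition}\label{def:admissible}
A connected finite semisimple 2-category $\M$ is \emph{admissible} if
\begin{enumerate}
\item $r$ attains its maximum at exactly one pair, necessarily of the form $(N_*,N_*)$;
\item none of the numbers $r(N_*,M)$ is prime;
\item at least one of the numbers $r(N_*,M)$ equals $1$.
\end{enumerate}
We call $r(N_*,M)$ the \emph{rank} of $M$.
\end{definition}

When $N_*$ is taken as the regular object, the rank of $M$ is the number of simple objects in the module category $M$. Every autoequivalence of $\M$ fixes $N_*$.

Let $n$ be the order of $[\pi]$, which divides $|G|$. For each prime $p\mid n$, choose a subgroup $L_p\le G$ of order $p$. Set
\[
 \Lambda=\bigoplus_{p\mid n}\mathbb F_p[G/L_p],\qquad \Delta=\Lambda\rtimes G .
\]
Let $t_p\in\Lambda$ be the basis vector indexed by the coset $L_p$. Its centralizer in $G$ is $L_p$. Define $j_p:L_p\times\mathbb Z\to\Delta$ by $j_p(l,k)=lt_p^k$. The group $H^4(L_p\times\mathbb Z)\cong H^3(L_p)$ has order $p$.

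\begin{lemma}\label{lem:enlarge}
There is a class $\Omega\in H^4(\Delta)$ such that $\Omega|_G=[\pi]$ and $j_p^*\Omega\ne1$ for every prime $p\mid n$.
\end{lemma}

\begin{proof}
The coefficient of $t_p$ defines a homomorphism $x_p:\Lambda\rtimes L_p\to\mathbb F_p$. Let $\gamma_p\in H^4(\Lambda\rtimes L_p)$ be the image of its cup product with a generator of $H^3(L_p;\mu_p)$. Then $\gamma_p|_{L_p}=1$ and $j_p^*\gamma_p\ne1$. Let $\Omega$ be the product of the inflation of $[\pi]$ and the corestrictions $\Cor\gamma_p\in H^4(\Delta)$.

By the double coset formula, $(\Cor\gamma_p)|_G$ is the corestriction of $\gamma_p|_{L_p}$, so $\Omega|_G=[\pi]$. Now restrict to $L_p\times\langle t_p\rangle$. The inflation of $[\pi]$ becomes trivial because $H^4$ of a finite cyclic group is trivial. The classes $\Cor\gamma_q$ with $q\ne p$ become trivial because their order is prime to $p$. The restriction of $\Cor\gamma_p$ has one term for each $g\in L_p\backslash G/L_p$. If $g$ does not normalize $L_p$, the term is corestricted from the cyclic group $\langle t_p\rangle$ and is trivial. If $g$ normalizes $L_p$ but lies outside it, the conjugate of $x_p$ vanishes on $L_p\times\langle t_p\rangle$. Only $g=1$ remains, so $j_p^*\Omega=j_p^*\gamma_p$.
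\end{proof}

Proposition~\ref{prop:test} gives a finite group $R$ and a surjection $\varepsilon:R\to\Delta$ such that
\begin{equation}\label{eq:test}
\begin{gathered}
 \varepsilon^*\text{ is injective on }H^i(\Delta;A)\text{ for }i\le3\text{ and every trivial module }A,\\
 \ker\bigl(\varepsilon^*:H^4(\Delta)\to H^4(R)\bigr)=\langle\Omega\rangle .
\end{gathered}
\end{equation}
Put $K=R^4$ and $\Gamma=\Delta\times K$, and inflate $\Omega$ to $\Gamma$. Let $\phi_0:K\to\Delta$ be trivial, and let $\phi_i=\varepsilon\circ\pr_i$ for $1\le i\le4$. The class $\Omega$ is trivial on each of the five graphs
\[
 K_i=\{(\phi_i(k),k):k\in K\}\le\Gamma .
\]
Set $O_i=\Gamma/K_i$ and $O=O_0\sqcup\dots\sqcup O_4$. The group $\Delta$ acts simply transitively on each $O_i$, and $K$ acts trivially on $O_0$.

Proposition~\ref{prop:realize} gives a finite group $\widetilde\Gamma$ surjecting onto $\Gamma$ and an algebra $\Vect_{\widetilde\Gamma}^\psi$ in $\TV_\Gamma^\Omega$ whose 2-category $\M$ of modules is admissible. It also identifies $O$ equivariantly with a set of rank-one objects of $\M$. Write $M_i$ for the base point of $O_i$.

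Restrict the action on $\M$ to $\TV_G^\pi$, and let $H\le\widetilde\Gamma$ be the preimage of $G$. Then $\M$ is the 2-category of modules over the twisted $G$-graded fusion category $\Vect_H^\psi$, which is a separable algebra in $\TV_G^\pi$ \cite{Centers}. We define
\[
 \C=\Bimod_{\TV_G^\pi}(\Vect_H^\psi).
\]
It is Morita equivalent to $\TV_G^\pi$ and has the same table as $\E^G$.

\begin{theorem}\label{thm:main}
Let $G'$ be a finite group, let $\pi'\in Z^4(G',\CT)$, and let $\C'$ be any fusion 2-category Morita equivalent to $\TV_{G'}^{\pi'}$. If $\C'$ has the same fusion table as $\C$, then there are an isomorphism $\theta:G\to G'$ and an integer $a$ prime to the order of $[\pi]$ such that
\[
 \theta^*[\pi']=[\pi]^a .
\]
\end{theorem}

We give the proof in Section~\ref{sec:proof}, after two preparatory subsections.

\subsection{The obstruction class of an admissible 2-category}
The results of this subsection apply to every admissible 2-category.

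\begin{lemma}\label{lem:numerical}
Let $\M$ be admissible, take $N_*$ as the regular object, and let $\D$ be the corresponding fusion category. Let $M$ have rank one.
\begin{enumerate}
\item The category $\End(M)$ has no nontrivial invertible object.
\item The center $\Z(\D)$ has no nontrivial invertible object.
\item Let $T\in\E$ be simple. Suppose that $TN_*$ and $T^*N_*$ are multiples of $N_*$, and that $TM$ is a sum of rank-one objects. Then $T$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\D_0=\End(M)^{\mathrm{mop}}$. As a $\D_0$-module category, $N_*$ has one simple object, so it defines a fiber functor on $\D_0$.

(1) Suppose that $\D_0$ has an invertible object of prime order $p$. The subcategory it generates has a fiber functor, so it is $\Vect_{C_p}$. Let $N$ be the category of right modules over its group algebra $B$ in $\D_0$. This is a simple object of $\M$. The category $\Hom(N,N_*)$ consists of the left $B$-modules in $N_*$. These are the modules over a twisted group algebra of $C_p$. Hence $r(N_*,N)=p$, contrary to admissibility.

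(2) Suppose that $z\in\Z(\D)\simeq\Z(\D_0)$ is invertible of prime order $p$. By (1), its image in $\D_0$ is the unit. Its half-braiding is then given by a nontrivial character $\chi$ of the universal grading group of $\D_0$. In particular, $z$ generates a Tannakian subcategory $\operatorname{Rep}(C_p)$. The image of $z$ in $\D$ is the identity functor of the $\D_0$-module category $N_*$, with its module structure twisted by $\chi$. An isomorphism with the untwisted identity would be a single scalar, and would force $\chi=1$. So the image of $z$ in $\D$ has order $p$.

Let $B=\bigoplus_jz^j$ be the regular algebra of $\operatorname{Rep}(C_p)$. Its image in $\D$ is separable and connected, so $N=\D_B$ is a simple object of $\M$. Put $s=r(N_*,N)$, the number of simple $B$-modules. Each simple $B$-module is supported on one $z$-orbit of simple objects of $\D$, and every orbit occurs. Thus $ps\ge r(N_*,N_*)$. The half-braiding identifies $B$-bimodules with right modules over the algebra $B\otimes B\cong B^{\oplus p}$. Hence $r(N,N)=ps$. Uniqueness of the maximum gives $N=N_*$. But then $s=r(N,N)=ps$, which is impossible.

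(3) The hypothesis on $T^*N_*$ says that $T\simeq\D^{\oplus m}$ as a right module category. The left action is then a tensor functor $F=(F_{ij})$ from $\D$ to the category of $m\times m$ matrices over $\D$. The module category $TM$ is $M^{\oplus m}$ with $\D$ acting through $F$. By hypothesis, each of its $m$ simple objects spans a module subcategory. Nonzero objects of $\D$ act on $M$ by nonzero functors, so $F_{ij}=0$ for $i\ne j$. Since $T$ is simple, $m=1$.

Now $TN_*$ is $\D$ with the left action through $F$. It is a multiple of $N_*$ and has the same rank as $N_*$, so it is indecomposable. Hence every simple object of $\D$ is a summand of some $F(x)$. A surjective tensor functor between fusion categories of equal Frobenius--Perron dimension is an equivalence \cite[\S6.3]{EGNO}. Thus $T$ is invertible.
\end{proof}

Let $\Aut(\M)$ be the group of classes of autoequivalences of $\M$, which is the Brauer--Picard group of $\D$. Let $\mathbf B$ be the classifying space of the 3-group of autoequivalences. Its homotopy groups in degrees $1$, $2$ and $3$ are $\Aut(\M)$, the group of invertible objects of $\Z(\D)$, and $\CT$ \cite[\S7]{ENO}. For admissible $\M$ the second group is trivial. Then $\mathbf B$ is described by one Postnikov class
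\[
 \omega\in H^4(\Aut(\M)).
\]
An action of $\TV_G^\pi$ gives a map to $\mathbf B$ from the 3-type with Postnikov class $[\pi]$, and this map is the identity on $\CT$. We fix the sign of $\omega$ so that its pullback along the underlying homomorphism $G\to\Aut(\M)$ is $[\pi]$.

The next lemma records two familiar principles in the form we need. The first is that a symmetric gapped boundary trivializes an anomaly; see \cite{BJLP} for the related theory of equivariant condensation. The second is the transgression that appears in \cite{KTZ} and in the stabilizer cocycles of \cite{DY,LWZ}.

\begin{lemma}\label{lem:obstruction}
Let $\M$ be admissible.
\begin{enumerate}
\item The class $\omega$ is trivial on the stabilizer of any rank-one object.
\item Suppose that $\TV_G^\pi$ acts on $\M$. Let $L\le G$ be cyclic, and let $T\in\Aut(\M)$ commute with its image. Then $T$ has an $L$-equivariant structure if and only if $\omega$ pulls back trivially along $L\times\mathbb Z\to\Aut(\M)$, $(l,k)\mapsto lT^k$.
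\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ be the stabilizer of a rank-one object $M$, and let $\mathbf B_S$ be the corresponding cover of $\mathbf B$. By Lemma~\ref{lem:numerical}(1), the 2-groupoid of objects equivalent to $M$ is a $K(\CT,2)$. The autoequivalences in $S$ act on it, and the homotopy quotient gives a fibration
\[
 K(\CT,2)\longrightarrow Y\longrightarrow\mathbf B_S .
\]
Scalars act as scalars, so the connecting map $\pi_3(\mathbf B_S)\to\CT$ is an isomorphism. Thus $Y\simeq BS$, and $\mathbf B_S\to BS$ has a section. Its Postnikov class $\omega|_S$ is therefore trivial.

(2) Since $H^4(L)$ is trivial, we may regard the restricted action as a pointed map $BL\to\mathbf B$. An equivariant structure on $T$ is an extension to $BL\times S^1$ that represents $T$ on the circle. The extension exists after composing with $\mathbf B\to B\Aut(\M)$, because $T$ commutes with $L$. The only obstruction to lifting it lies in $H^4(BL\times S^1,BL\vee S^1;\CT)$. This group maps isomorphically to $H^4(L\times\mathbb Z)$, and the obstruction maps to the pullback of $\omega$.
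\end{proof}

\subsection{Classes that vanish on the five graphs}
An obstruction class on a product of groups may have mixed K\"unneth components. The first three factors of $K=R^4$ serve to remove them.

\begin{lemma}\label{lem:graphs}
Let $\varepsilon_1,\dots,\varepsilon_4:R\to\Delta'$ be homomorphisms of finite groups. Suppose that $\varepsilon_i^*$ is injective on $H^i(\Delta';A)$ for $i=1,2,3$ and every trivial module $A$. If $\xi\in H^4(\Delta'\times R^4)$ is trivial on $1\times R^4$ and on the graph of each $\varepsilon_i\circ\pr_i$, then $\varepsilon_4^*(\xi|_{\Delta'})=1$.
\end{lemma}

\begin{proof}
For a product of groups $P\times E$, let $F^\bullet$ be the Lyndon--Hochschild--Serre filtration of $H^4(P\times E)$ for the projection to $P$. The cochain complex of $E$ is a complex of abelian groups with trivial $P$-action, so it is quasi-isomorphic to its cohomology. The spectral sequence therefore degenerates, and $F^i/F^{i+1}=H^i(P;H^{4-i}(E))$.

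Let $E_i$ be the product of the factors $i,\dots,4$ of $R^4$, and let $\xi_i$ be the restriction of $\xi$ to $\Delta'\times E_i$. We show by induction that $\xi_i\in F^i$. For $i=1$, this is the vanishing on $1\times R^4$. Suppose that $i\le3$ and $\xi_i\in F^i$. Then $\xi_{i+1}\in F^i$ as well. Let $c\in H^i(\Delta';H^{4-i}(E_{i+1}))$ be its class in $F^i/F^{i+1}$. The homomorphism
\[
 R\times E_{i+1}\longrightarrow\Delta'\times E_i,\qquad (x,y)\longmapsto(\varepsilon_i(x),(x,y)),
\]
covers $\varepsilon_i$ and restricts to the inclusion $E_{i+1}\le E_i$ on kernels. Hence the pullback of $\xi_i$ has class $\varepsilon_i^*c$ in $F^i/F^{i+1}$. This pullback is trivial, since the image lies in the $i$th graph. By injectivity $c$ is trivial, so $\xi_{i+1}\in F^{i+1}$.

Thus $\xi_4\in F^4$, which means that $\xi_4$ is inflated from $\xi|_{\Delta'}$. Restricting to the graph of $\varepsilon_4$ proves the claim.
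\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Realize the table of $\C'$ as that of $\E'^{G'}$ for an action of $\TV_{G'}^{\pi'}$ on $\M'$. Let $f:\Gr(\E^G)\to\Gr(\E'^{G'})$ be an isomorphism. The object $M_0$ has trivial stabilizer in $G$, so Proposition~\ref{prop:remember} applies. By \eqref{eq:intertwine}, the symmetric matrix $r'$ attains its maximum only at $(\nu N_*,\lambda N_*)$. Hence $\M'$ is admissible, with $N'_*=\lambda N_*=\nu N_*$, and $\lambda$ preserves ranks. Let $\omega'$ be its obstruction class. We first recover the action of $\Delta\times K$ on the primed side, and then evaluate $\omega'$.

\medskip
\noindent\textbf{Step 1: the group $\Lambda$.}
For $t\in\Lambda$, the object $X=\Ind t$ satisfies $XN_*=X^*N_*=|G|\,N_*$, and $XM_0$ is a sum of rank-one objects. By \eqref{eq:intertwine}, $f(X)$ has the same properties relative to $N'_*$ and $\lambda M_0$. Lemma~\ref{lem:numerical}(3) shows that every simple summand of $\Res f(X)$ is invertible. Each summand fixes $N'_*$, so there are $|G|=|G'|$ of them. By Lemma~\ref{lem:clifford}, $f(X)=\Ind T$ for an invertible $T$. Set
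\[
 \Lambda'=\{T\in\Aut(\M'):\ \Ind T=f(\Ind t)\text{ for some }t\in\Lambda\}.
\]
This is a finite nonempty set normalized by $G'$. By \eqref{eq:projection}, $\Ind(TT')$ is a summand of $\Ind T\cdot\Ind T'$, while $\Ind t\cdot\Ind t'=\sum_g\Ind(t\,{}^gt')$. So $\Lambda'$ is closed under products and is a subgroup.

If $\Ind T=f(\Ind t)$ and $M\in O$, then \eqref{eq:intertwine} gives
\begin{equation}\label{eq:orbit-sum}
 \sum_{g\in G'}{}^gT\,\lambda M=\sum_{g\in G}\lambda({}^gt\,M).
\end{equation}
Since $\Lambda$ acts freely on $O$, the element $T$ can fix $\lambda M$ only when $t=1$. Taking $T=1$ shows that $f(\Ind1)=\Ind1$. Any $T\in\Lambda'$ with a fixed point in $\lambda O$ therefore satisfies $\Ind T=\Ind1$, so $T=1$. Thus $\Lambda'$ acts freely on $\lambda O$. Equation~\eqref{eq:orbit-sum} also gives $\Lambda'\lambda M=\lambda(\Lambda M)$, and hence $|\Lambda'|=|\Lambda|$.

Put $\Delta'=\Lambda'\rtimes G'$. As $G'\lambda M=\lambda(GM)$, this group acts transitively on each $\lambda O_i$. The action is simply transitive because $|\Delta'|=|\Delta|=|O_i|$.

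\medskip
\noindent\textbf{Step 2: the group $K$.}
Since $\Omega$ is inflated from $\Delta$, each $k\in K$ acts on $\M$ by a $\TV_G^\pi$-module autoequivalence. Let $U_k\in\Gr(\E^G)$ be its class, and put $u_k=\Res f(U_k)$. Then $k\mapsto u_k$ is a homomorphism to $\Aut(\M')$ whose image commutes with $G'$. Moreover, $\lambda(kM)=u_k\lambda M$.

The class $U_k$ commutes with $\Ind t$ for $t\in\Lambda$. Hence $\Ind(u_kTu_k^{-1})=\Ind T$ for $T\in\Lambda'$, so $u_k$ normalizes $\Lambda'$. Since $u_k$ acts trivially on $\lambda O_0$, so does the commutator $u_kTu_k^{-1}T^{-1}\in\Lambda'$. By freeness this commutator is trivial. We obtain a homomorphism
\[
 \rho':\Delta'\times K\longrightarrow\Aut(\M').
\]

By simple transitivity, the stabilizer of $\lambda M_i$ in $\Delta'\times K$ is the graph of a homomorphism $\phi'_i:K\to\Delta'$. Its kernel is the stabilizer of $\lambda M_i$ in $K$, which equals $\ker\phi_i$. Thus $\phi'_0$ is trivial, and $\phi'_i=\theta_i\phi_i$ for isomorphisms $\theta_i:\Delta\to\Delta'$ when $1\le i\le4$. Put $\theta=\theta_4$. For $\delta=\phi_4(k)$ we have $\delta M_4=k^{-1}M_4$, so
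\[
 \lambda(\delta M_4)=\theta(\delta)\,\lambda M_4\qquad(\delta\in\Delta).
\]
Comparing orbits gives $\theta(G)=G'$ and $\theta(\Lambda)=\Lambda'$. By \eqref{eq:orbit-sum} with $M=M_4$, the element $\theta(t)$ is one of the conjugates ${}^gT$. Therefore
\begin{equation}\label{eq:free-objects}
 f(\Ind t)=\Ind\theta(t)\qquad(t\in\Lambda).
\end{equation}

\medskip
\noindent\textbf{Step 3: the anomaly is a power of $[\pi]$.}
Let $\xi=\rho'^*\omega'$. Each $\lambda M_i$ has rank one, so Lemma~\ref{lem:obstruction}(1) shows that $\xi$ is trivial on the graph of each $\phi'_i$. By \eqref{eq:test}, Lemma~\ref{lem:graphs} applies with $\varepsilon_i=\theta_i\varepsilon$. It gives $\varepsilon^*\theta^*(\xi|_{\Delta'})=1$. Using \eqref{eq:test} again, we find an integer $a$ with
\begin{equation}\label{eq:power}
 \theta^*(\xi|_{\Delta'})=\Omega^a .
\end{equation}
Since $\xi|_{G'}=[\pi']$, restriction to $G$ gives $\theta^*[\pi']=[\pi]^a$.

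\medskip
\noindent\textbf{Step 4: the exponent is prime to $n$.}
Suppose that a prime $p$ divides both $a$ and $n$. Then $j_p^*\Omega^a=1$. By \eqref{eq:power} and Lemma~\ref{lem:obstruction}(2), the autoequivalence $\theta(t_p)$ has a $\theta(L_p)$-equivariant structure. Inducing it to $G'$ gives a simple object $Y'$ with
\[
 Y'\cdot\Ind1=\Ind\Res Y'=\frac{|G|}{p}\,\Ind\theta(t_p).
\]
By \eqref{eq:free-objects}, the simple object $Y=f^{-1}(Y')$ satisfies $\Ind\Res Y=(|G|/p)\Ind t_p$. Thus $\Res Y$ has $|G|/p$ simple summands, all conjugate to $t_p$. By Lemma~\ref{lem:clifford}, $t_p$ has an $L$-equivariant structure for some $L\le G$ of order $p$. The map $\Delta\to\Aut(\M)$ is injective, so $L$ centralizes $t_p$ in $\Delta$. Hence $L=L_p$. The class $\omega$ of $\M$ restricts to $\Omega$ on $\Delta$, so Lemma~\ref{lem:obstruction}(2) gives $j_p^*\Omega=1$. This contradicts Lemma~\ref{lem:enlarge} and completes the proof.\qed

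\section{Applications to Morita equivalence}\label{sec:applications}

\subsection{A complete invariant up to Galois conjugation}
Let $\mathcal F(G,\pi)$ be the set of isomorphism classes of fusion tables in the Morita class of $\TV_G^\pi$. An automorphism $\sigma$ of $\mathbb C$ acts on fusion 2-categories by extension of scalars. This action preserves tables and Morita equivalence, and it sends $\TV_G^\pi$ to $\TV_G^{\sigma\pi}$.

\begin{corollary}\label{cor:complete}
The following conditions are equivalent.
\begin{enumerate}
\item $\mathcal F(G,\pi)=\mathcal F(G',\pi')$.
\item $\mathcal F(G,\pi)\subseteq\mathcal F(G',\pi')$.
\item Some isomorphism $G\cong G'$ identifies the cyclic groups $\langle[\pi]\rangle$ and $\langle[\pi']\rangle$.
\item The Morita classes of $\TV_G^\pi$ and $\TV_{G'}^{\pi'}$ are Galois conjugate.
\end{enumerate}
If $[\pi]^2=1$, these conditions hold exactly when the two Morita classes are equal.
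\end{corollary}

\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ are immediate, and Theorem~\ref{thm:main} gives $(2)\Rightarrow(3)$. Assume (3), and write $[\pi']=[\pi]^a$ with $a$ prime to the order $n$ of $[\pi]$. Choose a representative $\pi$ with values in $\mu_m$. Changing $a$ modulo $n$, we may assume that it is prime to $m$. Some automorphism $\sigma$ of $\mathbb C$ raises $\mu_m$ to the power $a$, and then $[\sigma\pi]=[\pi']$. This proves (4). A cyclic group of order at most two has only one generator, which gives the last assertion.
\end{proof}

The Drinfeld center is a Morita invariant \cite{Centers}. Thus, among group-theoretical Morita classes, the table of $\C$ also determines the braided fusion 2-category $\Z(\TV_G^\pi)$ up to Galois conjugation. This 2-category describes the strings and particles of the bulk Dijkgraaf--Witten theory \cite{KTZ}.

\begin{remark}
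Some restriction on the competing Morita class is necessary. The Fibonacci category has only one indecomposable module category, so its module 2-category has the same table as $\TV$. The two are not Morita equivalent, because the Fibonacci category is not Witt trivial \cite{Morita}. We do not treat nontrivial Witt classes or fermionic fusion 2-categories. We also give no bound on the order of $H$.
\end{remark}

\subsection{The tables obtained from subgroups}
Let $\mathcal F_0(G,\pi)\subseteq\mathcal F(G,\pi)$ consist of the tables of the categories $\C(G,H,\pi,\psi)$ with $H\le G$. For $G=C_2^3$, combining Tables~1 and~2 of \cite{LWZ} gives the following sets. Morita classes and tables are numbered as in that paper.
\[
\begin{array}{c@{\qquad}l@{\qquad\qquad}c@{\qquad}l}
\toprule
\text{Class}&\mathcal F_0&\text{Class}&\mathcal F_0\\ \midrule
0&1,2,4,9&10&1,2,3,6,7\\
1&1,2,3,4,7&44&1,2,3,8\\
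6&1,2,3,7&99&1,3\\
8&1,2,3,5,6&&\\
\bottomrule
\end{array}
\]
These seven sets are distinct. The next result shows that this does not persist for larger groups.

\begin{proposition}
Let $G=C_p^4$ with $p$ a sufficiently large prime. There are cocycles $\pi,\pi'$ such that $\mathcal F_0(G,\pi)=\mathcal F_0(G,\pi')$ but $\mathcal F(G,\pi)\ne\mathcal F(G,\pi')$.
\end{proposition}

\begin{proof}
By the K\"unneth formula, $H^4(C_p^4)$ and $H^4(C_p^3)$ have dimensions $21$ and $8$ over $\mathbb F_p$. Restriction to a hyperplane is surjective, and there are fewer than $2p^3$ hyperplanes. So more than $p^{21}-2p^{16}$ classes are nontrivial on every hyperplane. They form more than $p^4-1$ orbits under $\mathrm{GL}_4(\mathbb F_p)\times\mathbb F_p^\times$. By Corollary~\ref{cor:complete}, different orbits give different sets $\mathcal F$. For these classes only subgroups with $\dim H\le2$ can be gauged. It remains to bound, independently of the odd prime $p$, the number of tables that such subgroups give.

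We use the description in \cite[Prop.~2.2, Thm.~3.1 and Prop.~4.3]{LWZ}. Transgression of $\pi$ defines a linear map $\tau:G/H\to H^3(H)$. For a proper subgroup $L<H$, there is one simple object $(q,L)$ when $\tau(q)|_L$ is trivial, and none otherwise. The remaining simple objects have stabilizer $H$. They form a group $I$, which is a central extension of $\ker\tau$ by $H^2(H)$. Unless both factors are invertible, the product of objects with labels $(q,L)$ and $(q',L')$ consists of $[H:L+L']$ copies of $(q+q',L\cap L')$.

The table therefore depends only on $\dim H$, the $\mathrm{GL}(H)$-orbit of the image of $\tau$, and the isomorphism type of the pair $(I,H^2(H))$. The space $H^3(H)$ consists of quadratic forms in at most two variables, so its subspaces fall into boundedly many orbits. If $\dim H\le1$, then $I$ is elementary abelian. If $\dim H=2$, then $I$ is a central extension of $C_p^k$ by $C_p$ with $k\le2$, and there are boundedly many such pairs. This gives the required bound.
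\end{proof}

\appendix
\section{An extension that kills one cohomology class}\label{app:test}
Every class of positive degree on a finite group can be killed by a suitable extension once the degree is at least two; see \cite{WWW,Tachikawa}. We need to kill a class of degree four without killing anything else. We replace a space by an aspherical one, in the spirit of Kan and Thurston \cite{KT}, using two published results.

First, strict hyperbolization \cite{CD} assigns to a closed connected oriented triangulated manifold $P$ a closed connected oriented aspherical manifold $N$ and a map $N\to P$ of degree one. It can be chosen so that $\pi_1(N)$ is virtually compact special \cite[Thm.~1.2]{LR}. Second, a virtually compact special group $\Pi$ is \emph{good} \cite{Schreve,MZ}. This means that $H^*(\widehat\Pi;A)\to H^*(\Pi;A)$ is an isomorphism for every finite module $A$, where $\widehat\Pi$ is the profinite completion.

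\begin{proposition}\label{prop:test}
For every finite group $\Delta$ and class $\Omega\in H^4(\Delta)$, there are a finite group $R$ and a surjection $\varepsilon:R\to\Delta$ satisfying \eqref{eq:test}.
\end{proposition}

\begin{proof}
Lift $\Omega$ to a class $\Omega_m\in H^4(\Delta;\mu_m)$ for some $m$. Let $X$ be the homotopy fiber of the corresponding map $B\Delta\to K(\mu_m,4)$. The fiber of $X\to B\Delta$ is $K(\mu_m,3)$. By the Serre spectral sequence, $H^i(\Delta;A)\to H^i(X;A)$ is injective for $i\le3$. The kernel of $H^4(\Delta)\to H^4(X;\CT)$ is the image of the transgression from $\Hom(\mu_m,\CT)$, which is $\langle\Omega\rangle$.

The homotopy groups of $X$ are finite, so $X$ has a CW model with finite skeleta. Let $Y$ be a finite simplicial complex homotopy equivalent to its 4-skeleton. The double $P$ of a regular neighborhood of $Y$ in a Euclidean space is a closed oriented manifold that retracts onto $Y$. Hyperbolize it and consider
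\[
 N\longrightarrow P\longrightarrow Y\longrightarrow X\longrightarrow B\Delta .
\]
A map of degree one is surjective on fundamental groups. By Poincar\'e duality it is also injective on cohomology with constant coefficients. Hence $\Pi=\pi_1(N)$ surjects onto $\Delta$, and $H^i(X;A)\to H^i(\Pi;A)$ is injective for $i\le4$. So $\Pi\to\Delta$ has both properties in \eqref{eq:test}.

The class $\Omega_m$ is trivial on $\Pi$. By goodness it is trivial on $\widehat\Pi$, and therefore on some finite quotient $R$ of $\Pi$ through which $\Pi\to\Delta$ factors. Any class killed on $R$ is killed on $\Pi$. Thus $R\to\Delta$ satisfies \eqref{eq:test}.
\end{proof}

\section{Admissible 2-categories with prescribed orbits}\label{app:realize}
Let $\widetilde\Gamma\to\Gamma$ be a surjection of finite groups with kernel $W$, and let $\Omega$ be a 4-cocycle on $\Gamma$. A 3-cochain $\psi$ on $\widetilde\Gamma$ whose differential is the inflation of $\Omega$ defines an algebra $\mathcal A=\Vect_{\widetilde\Gamma}^\psi$ in $\TV_\Gamma^\Omega$. Its homogeneous components $\mathcal A_\gamma$ are invertible bimodule categories over $\D=\Vect_W^\psi$. Taking the component of degree $1$ therefore identifies the 2-category $\M$ of right $\mathcal A$-modules with that of right $\D$-module categories. Passing to opposite categories preserves the rank matrix. We may thus label $\Irr(\M)$ by left $\D$-module categories, and then $\gamma$ acts by $\mathcal A_\gamma\boxtimes_\D-$.

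\begin{proposition}\label{prop:realize}
Let $O$ be a finite nonempty $\Gamma$-set such that $[\Omega]$ is trivial on every point stabilizer. Then $\widetilde\Gamma$ and $\psi$ can be chosen so that $\M$ is admissible and $O$ embeds equivariantly in its set of rank-one objects.
\end{proposition}

\begin{proof}
Changing $\Omega$ by a coboundary, we may assume that it has values in $\mu_m$. Replacing $m$ by a multiple, we may also assume that $m\ge4$ is even and that $\Omega$ is trivial in the $\mu_m$-cohomology of every stabilizer. Put $F=\operatorname{Fun}(O,\mu_m)$ and $Q=F/\mu_m$. By Shapiro's lemma, there is $\eta\in C^3(\Gamma;F)$ with $\dd\eta=\Omega$. Its image in $C^3(\Gamma;Q)$ is a cocycle, whose class we denote by $\kappa$.

\smallskip
\noindent\emph{The group.}
Embed $Q$ in the coinduced module $J=\operatorname{Fun}(\Gamma,Q)$. We have $J\cong\mu_m^I$ for a free $\Gamma$-set $I$. Since $H^3(\Gamma;J)$ is trivial, $\kappa=\delta e$ for some $e\in H^2(\Gamma;J/Q)$, where $\delta$ is the connecting homomorphism.

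Choose a prime $q\equiv1\pmod m$, and put $\widetilde S=\mathrm{SL}_m(q)$ and $S=\widetilde S/\mu_m$. The group $\widetilde S$ is perfect and $S$ is simple. The group $\widetilde S^I\rtimes\Gamma$ is an extension of $S^I\rtimes\Gamma$ by $J$. Let $u\in H^2(S^I\rtimes\Gamma;J/Q)$ be the image of its class, so that $\delta u$ is trivial. Let $\Gamma_1$ be the extension of $S^I\rtimes\Gamma$ by $J/Q$ with class $u/e$. The kernel of $\Gamma_1\to\Gamma$ is $P=\widetilde S^I/Q$. The classes $e$ and $u$ agree on $\Gamma_1$, so $\kappa=\delta e$ becomes trivial there. Hence there is $\varphi\in C^2(\Gamma_1;F)$ such that
\begin{equation}\label{eq:psi}
 \psi=\eta\cdot\dd\varphi
\end{equation}
takes values in the constant functions $\mu_m$. It satisfies $\dd\psi=\Omega$.

Let $\Gamma_1$ act on $\Sigma=\Gamma_1\sqcup O$, and set
\[
 \widetilde\Gamma=S^\Sigma\rtimes\Gamma_1,\qquad W=S^\Sigma\rtimes P .
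\]
Inflate $\varphi$ and $\psi$ to $\widetilde\Gamma$. The stabilizer of $o\in O$ in $\widetilde\Gamma$ projects onto the factor $S$ indexed by $o$. By Shapiro's lemma, there is a cocycle $\beta\in Z^2(\widetilde\Gamma;F)$ whose value at $o$ restricts on this stabilizer to the pullback of the class of $\widetilde S\to S$. Replace $\varphi$ by $\varphi\beta$. This does not change \eqref{eq:psi}.

\smallskip
\noindent\emph{The orbits.}
For $o\in O$, let $M_o$ be a category with one simple object $v_o$. Let $x\in\widetilde\Gamma$ send $v_o$ to $v_{xo}$, and use $\varphi(x,y)(xyo)$ as the associativity scalar on $v_o$. By \eqref{eq:psi}, the module pentagon holds up to a value of $\eta$. This value is $1$ whenever one of the three group elements lies in $W$.

The pentagons with three entries in $W$ make $M_o$ a $\D$-module category. Those with two entries in $W$ make $\mathcal A_\gamma\times M_o\to M_{\gamma o}$ a balanced module functor. Since $\mathcal A_\gamma$ is free of rank one over $\D$, the induced functor $\mathcal A_\gamma\boxtimes_\D M_o\to M_{\gamma o}$ is an equivalence. Thus $o\mapsto M_o$ is equivariant. To see that it is injective, restrict to the factor $S$ indexed by $o$. There $M_o$ is given by the class of $\widetilde S$ in $H^2(S)$, which is nontrivial because $\widetilde S$ is perfect. For $o'\ne o$, the class of $M_{o'}$ on this factor is trivial.

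\smallskip
\noindent\emph{The subgroups of $W$.}
An abelian normal subgroup of $W$ meets $S^\Sigma$ trivially and therefore centralizes it. The centralizer of $S^\Sigma$ is trivial, since $P$ acts faithfully on $\Sigma$. So $W$ has no nontrivial abelian normal subgroup.

A nontrivial action of $\widetilde S$ on a set requires at least $q^{m-1}$ points. Indeed, its kernel is central, so the group $\mathbb F_q^{m-1}$ of transvections with a fixed axis acts faithfully. The normalizer of this group permutes its nontrivial characters transitively, so the permutation representation contains all its characters. The group $W$ is generated by quotients of $\widetilde S$. Hence every proper subgroup of $W$ has index at least $q^{m-1}$. On the other hand, a prime dividing $|W|$ divides $|\widetilde S|$. It therefore divides $q$, $q^{m/2}+1$, or some $q^k-1$ with $k<m$, and is smaller than $q^{m-1}$. So $W$ has no subgroup of prime index.

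\smallskip
\noindent\emph{The rank matrix.}
By \eqref{eq:psi}, $\psi|_W$ is a coboundary, so $\D\simeq\Vect_W$. Its indecomposable module categories are labeled by pairs $(U,\alpha)$ with $U\le W$ and $\alpha\in H^2(U)$. The category of functors between $(U,\alpha)$ and $(V,\alpha')$ is a sum, over the double cosets $UwV$, of categories of projective representations of $U\cap wVw^{-1}$ \cite{Ostrik}. Its rank is at most
\[
 \sum_{UwV}|U\cap wVw^{-1}|\le\sum_{UwV}|UwV|=|W| .
\]
The rank can equal $|W|$ only if $U=wVw^{-1}$ for all $w$ and all the irreducible projective representations involved have dimension one. Then $U=V$ is normal and abelian, hence trivial. Thus the maximum of $r$ is attained only at $(N_*,N_*)$, where $N_*=\D$ is the regular module category. The rank of $(U,\alpha)$ is $[W:U]$, which is never prime. The objects $M_o$ have rank one. So $\M$ is admissible.
\end{proof}

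\begin{thebibliography}{99}

\bibitem{BJLP} M.~Bischoff, C.~Jones, Y.-M.~Lu and D.~Penneys, \emph{Spontaneous symmetry breaking from anyon condensation}, J. High Energy Phys. (2019), no.~2, 062.

\bibitem{CD} R.~Charney and M.~Davis, \emph{Strict hyperbolization}, Topology \textbf{34} (1995), 329--350.

\bibitem{CN} R.~Chinburg and D.~Nikshych, \emph{Grothendieck rings of module categories: localizations, strata, and radicals}, arXiv:2610.07611.

\bibitem{Morita} T.~D.~D\'ecoppet, \emph{The Morita theory of fusion 2-categories}, High. Struct. \textbf{7} (2023), 234--292.

\bibitem{Centers} T.~D.~D\'ecoppet, \emph{Drinfeld centers and Morita equivalence classes of fusion 2-categories}, Compos. Math. \textbf{161} (2025).

\bibitem{Class} T.~D.~D\'ecoppet, P.~Huston, T.~Johnson-Freyd, D.~Nikshych, D.~Penneys, J.~Plavnik, D.~Reutter and M.~Yu, \emph{The classification of fusion 2-categories}, arXiv:2411.05907.

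\bibitem{DY} T.~D.~D\'ecoppet and M.~Yu, \emph{Fiber 2-functors and Tambara--Yamagami fusion 2-categories}, Comm. Math. Phys. \textbf{406} (2025).

\bibitem{DR} C.~L.~Douglas and D.~J.~Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. \textbf{1} (2010), 209--273.

\bibitem{KT} D.~M.~Kan and W.~P.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976), 253--258.

\bibitem{KTZ} L.~Kong, Y.~Tian and S.~Zhou, \emph{The center of monoidal 2-categories in 3+1D Dijkgraaf--Witten theory}, Adv. Math. \textbf{360} (2020), 106928.

\bibitem{LR} J.-F.~Lafont and L.~Ruffoni, \emph{Special cubulation of strict hyperbolization}, Invent. Math. \textbf{236} (2024), 925--997.

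\bibitem{LWZ} H.~Lin, Q.-R.~Wang and H.~Zheng, \emph{Fusion rules for group-theoretical fusion 2-categories}, arXiv:2611.40806.

\bibitem{MZ} A.~Minasyan and P.~Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. \textbf{91} (2016), 609--627.

\bibitem{Nik} D.~Nikshych, \emph{Grothendieck rings of module categories over Drinfeld doubles}, arXiv:2609.27020.

\bibitem{Ostrik} V.~Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003), no.~27, 1507--1520.

\bibitem{Schreve} K.~Schreve, \emph{The strong Atiyah conjecture for virtually cocompact special groups}, Math. Ann. \textbf{359} (2014), 629--636.

\bibitem{Tachikawa} Y.~Tachikawa, \emph{On gauging finite subgroups}, SciPost Phys. \textbf{8} (2020), 015.

\bibitem{WWW} J.~Wang, X.-G.~Wen and E.~Witten, \emph{Symmetric gapped interfaces of SPT and SET states: systematic constructions}, Phys. Rev. X \textbf{8} (2018), 031048.

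\end{thebibliography}
\end{document}
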